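\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\qed}{\hspace*{\fill}$\Box$\par}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}

\title{Strong Solutions for Diagonal Diffusions\\ with Rough Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Yamada and Watanabe, the system
$dX^i=b_i(t,X)\,dt+\s_i(t,X^i)\,dW^i$ has a unique strong solution if the $\s_i$ are
$\frac12$-H\"older and $b$ is Lipschitz. By theorems of Zvonkin and Veretennikov, a
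nondegenerate noise allows $b$ to be merely bounded and measurable, provided that the
dimension is one or $\s$ is Lipschitz. We show that these results cannot be combined: in
dimension two there is a nondegenerate time-independent system of this form, with
coefficients that are H\"older of every order below one, that has no strong solution. We
also find how much roughness the two coefficients can share. If the $\s_i$ are
nondegenerate with modulus of continuity $\rho$ and $b$ has modulus $\omega$, then there is
a unique strong solution whenever $\int_0 dr/[\rho(r)\,\omega(r/\rho(r))]=\infty$, and this
test is sharp up to a factor $\log\log(1/r)$. In particular, a bounded Borel drift is allowed
when the $\s_i$ are log-Lipschitz, and no higher power of the logarithm is admissible.
\end{abstract}

\section{Introduction}

A family of one-dimensional diffusions that are driven by independent Brownian motions and
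interact through their drifts is described by the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX^i_t=b_i(t,X_t)\,dt+\s_i(t,X^i_t)\,dW^i_t,\qquad i=1,\dots,d .
\end{equation}
Two classical mechanisms give pathwise uniqueness for \eqref{sde} beyond Lipschitz
coefficients. The first, due to Yamada and Watanabe [YW], uses the diagonal form of the
noise. It allows $\s_i$ to be $\frac12$-H\"older, but requires $b$ to be Lipschitz or Osgood
continuous. The second, due to Zvonkin [Z] and Veretennikov [V], uses the nondegeneracy of
the noise and allows $b$ to be any bounded Borel function. When $d=1$ the two mechanisms
work together: Zvonkin's theorem covers a nondegenerate $\frac12$-H\"older $\s$ and a bounded
Borel $b$. For $d\ge2$, the known extensions of Zvonkin's theorem assume that $\s$ is Lipschitz
or weakly differentiable, or that the rough part of $b_i$ depends on $x^i$ only [LV]. To our
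knowledge it has been open whether the two mechanisms can be combined when the
\emph{interaction} is rough. This is the question that we settle here.

We write $|x|=\sum_i|x^i|$. By a \emph{modulus} we mean a nondecreasing function
$f:[0,\infty)\to[0,1]$ such that $f(0)=0$, $f(1)=1$ and $f(r)/r$ is nonincreasing. Every
modulus satisfies
\begin{equation}\label{mod}
f(s)\min(1,r/s)\le f(r)\le f(s)(1+r/s),\qquad r\ge0,\ s>0 .
\end{equation}
Let $\rho$ and $\omega$ be moduli. We always assume that $\rho(r)\le\sqrt r$. The class
$\cC(\rho,\omega)$ consists of the Borel coefficients $(b,\s)$ for which there is a constant
$\kappa$ with
\begin{equation}\label{class}
\begin{aligned}
\kappa^{-1}\le\s_i\le\kappa,&\qquad |\s_i(t,u)-\s_i(t,u')|\le\kappa\,\rho(|u-u'|),\\
|b|\le\kappa,&\qquad |b(t,x)-b(t,x')|\le\kappa\,\omega(|x-x'|).
\end{aligned}
\end{equation}
A modulus need not be continuous at $0$. The choice $\omega=1$ on $(0,\infty)$ gives all
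bounded Borel drifts.

For coefficients in $\cC(\rho,\omega)$, a weak solution of \eqref{sde} exists and is unique in
law [SV]. Weak existence and pathwise uniqueness imply strong existence [YW], while strong
existence and uniqueness in law imply pathwise uniqueness [C]. So for a given starting
point, \emph{a strong solution exists if and only if pathwise uniqueness holds}. By a
\emph{pair of solutions} we mean two solutions on one filtered probability space, with the
same $W$ and with deterministic starting points.

Our results are expressed through the functions
\begin{equation}\label{Lambda}
\ell(r)=\frac r{\rho(r)},\qquad \Lambda(r)=\frac{\omega(\ell(r))}{\ell(r)},\qquad 0<r\le1 .
\end{equation}
Note that $\sqrt r\le\ell(r)\le1$, that $1\le\Lambda\le1/\ell$, and that $\Lambda$ is
nonincreasing.

\begin{theorem}\label{th1}
Let $(b,\s)\in\cC(\rho,\omega)$. There is a constant $C_0=C_0(d,\kappa)\ge1$ such that every
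pair of solutions of \eqref{sde} satisfies
\begin{equation}\label{stab}
\bE|X_t-X'_t|\le C_0\big(\bE|X_s-X'_s|+\delta\big)\exp\big(C_0\,\Lambda(\delta^3)\,(t-s)\big)
\end{equation}
for all $0\le s\le t$ and $\delta\in(0,1]$. If moreover
\begin{equation}\label{test}
\int_0^1\frac{dr}{r\Lambda(r)}=\int_0^1\frac{dr}{\rho(r)\,\omega\big(r/\rho(r)\big)}=\infty,
\end{equation}
then \eqref{sde} has a pathwise unique strong solution for every starting point.
\end{theorem}

When $\rho(r)=\sqrt r$, the test \eqref{test} is equivalent to Osgood's condition on $\omega$,
as in [YW]. When $\rho(r)=r$, it holds for every bounded Borel drift, as in [V]. Our second
result shows that \eqref{test} is almost necessary, at these two ends and everywhere in
between.

\begin{theorem}\label{th2}
Let $d\ge2$ and assume that
\begin{equation}\label{test2}
\int_0^{1/e}\frac{\log\log(1/r)}{\rho(r)\,\omega\big(r/\rho(r)\big)}\,dr<\infty .
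\end{equation}
Then there is $(b,\s)\in\cC(\rho,\omega)$, smooth in $x$ for each $t$, such that \eqref{sde}
has no strong solution and pathwise uniqueness fails, whatever the starting point at time $0$.
\end{theorem}

Together the two theorems give exact thresholds on the usual scales. We call a class
\emph{strongly well posed} if each of its equations has a pathwise unique strong solution for
every starting point.

\begin{corollary}\label{cor1}
Let $d\ge2$ and $\beta\ge0$, and let $\asymp$ denote comparability near $r=0$.

\noindent{\rm(i)} If $\rho(r)\asymp r^\gamma$ with $\frac12\le\gamma<1$ and
$\omega(r)\asymp r\log^\beta(1/r)$, then $\cC(\rho,\omega)$ is strongly well posed if and only
if $\beta\le1$.

\noindent{\rm(ii)} If $\rho(r)\asymp r\log^\beta(1/r)$ and $\omega(r)\asymp r^\alpha$ with
$0\le\alpha<1$, then $\cC(\rho,\omega)$ is strongly well posed if and only if
$\beta(1-\alpha)\le1$.
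\end{corollary}

For example, every bounded Borel drift is allowed if each $\s_i$ equals one plus the Takagi
function, which is log-Lipschitz and nowhere differentiable.

The coefficients of Theorem~\ref{th2} depend on time. On the H\"older scale this is not
needed, and one rough diffusion coefficient and one rough drift suffice.

\begin{theorem}\label{th3}
There are bounded functions $b,\s:\bR\to\bR$, H\"older continuous of every order less than one
and with $\frac12\le\s\le\frac32$, such that the system
\begin{equation}\label{aut}
dU=b(V)\,dt+\s(U)\,dW^1,\qquad dV=\sin U\,dt+dW^2,
\end{equation}
started from $(0,0)$, has no strong solution, and pathwise uniqueness fails for it.
\end{theorem}

\noindent{\bf Remark 1.1} Here is the heuristic meaning of $\Lambda$. At separation $r$, the
noise changes the difference of two solutions by a factor of order one in time $\ell(r)^2$.
During this time the solutions travel a distance $\ell(r)$, and oscillations of $b$ on
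smaller scales average out. What remains is the Lipschitz constant of $b$ at scale $\ell(r)$,
which is $\Lambda(r)$. In the counterexamples the drift does almost no separating. Its task is
to push $X^i-X'^i$ through zero, where the noise would otherwise trap it. The separating is
then done by the noise. \qed

\medskip
\noindent{\bf Remark 1.2} We do not know what happens when both \eqref{test} and \eqref{test2}
fail. We also do not know whether the thresholds of Corollary~\ref{cor1} remain optimal for
time-independent coefficients. \qed

\medskip
Let us compare these results with earlier work.

\medskip\noindent{\bf 1.} Diagonal systems with a Lipschitz or Osgood drift are treated in [YW];
see also Graczyk and Ma\l ecki [GM]. Nondegeneracy is not needed there. Corollary~\ref{cor1}(i)
shows that it does not improve the admissible power of the logarithm.

\medskip\noindent{\bf 2.} For general diffusion matrices, the condition of Watanabe and Yamada
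[WY] is $\int_0r\rho(r)^{-2}dr=\infty$. It allows $\rho(r)\asymp r\log^\beta(1/r)$ only for
$\beta\le\frac12$.

\medskip\noindent{\bf 3.} The theorems of [Z] and [V] were extended to unbounded drifts by Krylov
and R\"ockner [KR], and to Sobolev diffusion matrices by Zhang [Zh] and others; see also
Champagnat and Jabin [CJ]. For $d\ge2$ these results need a weak derivative of $\s$.

\medskip\noindent{\bf 4.} The closest work is that of Lyappieva and Veretennikov [LV] (2025). They
prove pathwise uniqueness for time-independent nondegenerate diagonal systems with
$b_i(x)=b^0_i(x^i)+b^1_i(x)$, where $b^0$ is bounded and Borel, while $b^1$ and $\s$ satisfy
conditions of Yamada--Watanabe type. By Theorem~\ref{th3}, $b_i^0$ cannot be allowed to depend on
another coordinate.

\medskip\noindent{\bf 5.} Barlow [B] found nondegenerate scalar equations with continuous $\s$ and
no strong solution; there $\s$ is necessarily rougher than $\frac12$-H\"older. Hess-Childs and
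Rowan [HR] (2026) have examples with additive noise and a drift of negative regularity, and
Luo and Zhao [LZ] (2026) have examples with a scaling-critical drift.

\medskip
The proof of Theorem~\ref{th1} rests on the principle behind Davie's estimate [D]: the time
integral of a bounded function along a nondegenerate diffusion is Lipschitz in the mean. We
use it only on time intervals of length $\ell^2$, and join these intervals by an $L^1$
argument in the spirit of [YW]. In the counterexamples we control the time spent near the
diagonal by the occupation formula, a tool that Le Gall [LG] used to prove uniqueness.
Constructions with infinitely many stages accumulating at time $0$ go back to Tsirelson [T].

The remaining sections are arranged in the following way.
\begin{itemize}
\item Section~2 contains the proofs of Theorem~\ref{th1} and Corollary~\ref{cor1}.
\item In Section~3 we derive Theorem~\ref{th2} from an estimate for a single amplification step
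(Theorem~\ref{step}).
\item That estimate is proved in Section~4.
\item Section~5 treats time-independent coefficients and proves Theorem~\ref{th3}.
\end{itemize}
Throughout, $\|\cdot\|_p$ is the norm of $L^p(\bP)$, and $\Delta f$ denotes the difference
between the values of $f$ at the two solutions of a pair. Given the past at a stopping time,
the future of a pair of solutions is again a pair of solutions, for the time-shifted
coefficients. We use this without comment to apply our estimates conditionally.

\section{Proof of Theorem 1.1 and Corollary 1.1}

In this section constants depend only on $d$ and $\kappa$. We need one lemma of Davie type,
whose proof is postponed to the end of the section.

\begin{lemma}\label{davie}
Let $X,X'$ be a pair of solutions, let $0<h\le1$, let $\theta\le h$ be a stopping time, and put
$Y^*_\theta=\sup_{t\le\theta}|X_t-X_t'|$. For every bounded Borel function $g$,
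\begin{equation}\label{dav}
\Big\|\sup_{t\le\theta}\Big|\int_0^t\big[g(s,X_s)-g(s,X'_s)\big]ds\Big|\Big\|_2
\le C\sqrt h\,\sup|g|\;\big\|Y^*_\theta+\sqrt h\,\rho(Y^*_\theta)\big\|_8 .
\end{equation}
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{th1}. Step 1.} Fix $\delta$ and put $\ell=\ell(\delta^3)$ and
$\lambda=\Lambda(\delta^3)=\omega(\ell)/\ell$. Write
\[
Y=X-X'=Y_0+A+M,\qquad A_t=\int_0^t\Delta b\,ds,\qquad M^i_t=\int_0^t\Delta\s_i\,dW^i .
\]
Suppose first that $\ell\le\delta$. Since $d\qv{Y^i}\le\kappa^2|Y^i|\,dt$, the local time of
$Y^i$ at zero vanishes [LG]. By \eqref{mod}, $\omega(r)\le\lambda(\ell+r)\le\lambda(\delta+r)$.
Tanaka's formula therefore gives
\[
\bE|Y_t|\le\bE|Y_s|+\kappa\lambda\int_s^t(\bE|Y_u|+\delta)\,du,
\]
and \eqref{stab} follows from Gronwall's inequality. In Steps 2 and 3 we assume $\ell>\delta$.

{\bf Step 2.} By \eqref{mod},
\begin{equation}\label{rholin}
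\rho(r)\le(\delta^3+r)/\ell .
\end{equation}
Mollifying in $x$ at scale $\ell$, we write $b$ as the sum of a function with Lipschitz constant
$C\lambda$ and a function bounded by $C\omega(\ell)$. We apply Lemma~\ref{davie} to the second
one. For $h\le\ell^2$ we have $h\lambda\le\sqrt h\,\omega(\ell)$, so for every stopping time
$\theta\le h$,
\begin{equation}\label{Abound}
\big\|\sup_{t\le\theta}|A_t|\big\|_2\le C\sqrt h\,\omega(\ell)\,\|Y^*_\theta+\delta\|_8 .
\end{equation}
Let $R=|Y_0|+\delta$, and let $\theta$ be the smaller of $h$ and the first time that
$|Y|+\delta=2R$. By \eqref{rholin} and \eqref{Abound}, $\|Y_\theta-Y_0\|_2\le CR\sqrt h/\ell$. So
$|Y|+\delta$ doubles within time $h$ with probability at most $Ch/\ell^2$. We fix $h=c_0\ell^2$,
with $c_0\le1$ so small that this is at most $2^{-9}$. Restarting at the successive doubling
times we get $\bP(Y^*_h+\delta\ge2^kR)\le2^{-9k}$, and hence $\|Y^*_h+\delta\|_8\le CR$. Now
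\eqref{Abound} yields
\begin{equation}\label{Ay}
\big\|\sup_{t\le h}|A_t|\big\|_2\le Cy,\qquad y:=\ell\,\omega(\ell)R=\ell^2\lambda R .
\end{equation}

{\bf Step 3.} Since $y\ge\ell^2\delta\ge\delta^3$, it follows from \eqref{rholin} that the
martingale $N^i=Y^i-A^i$ satisfies
\[
d\qv{N^i}\le\kappa^2\ell^{-2}\big(y+|N^i|+|A^i|\big)^2dt .
\]
Let $\phi(z)=(z^2+y^2)^{1/2}$. Then $\phi''=y^2/\phi^3$, so
\[
\phi''(z)\big(y+|z|+|A^i|\big)^2\le C\big(y+|A^i|^2/y\big).
\]
By It\^o's formula and \eqref{Ay}, for $t\le h$,
\[
\bE|Y^i_t|\le\bE\phi(N^i_t)+\bE|A^i_t|\le\phi(Y_0^i)+Ch\ell^{-2}y+Cy\le|Y^i_0|+Cy .
\]
Summing over $i$ we obtain
\[
\bE|Y_t|+\delta\le(1+C\ell^2\lambda)(|Y_0|+\delta),\qquad t\le c_0\ell^2 .
\]
We cover $[s,t]$ by at most $1+(t-s)/(c_0\ell^2)$ such intervals. As $\ell^2\lambda\le1$, this
proves \eqref{stab}.

{\bf Step 4.} Assume \eqref{test} and $X_0=X_0'$. The function $m(t)=\bE|Y_t|$ is continuous and
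$m(0)=0$. Suppose that it does not vanish identically. Put $B=4C_0$. For all large $k$, the first
time $t_k$ at which $m=B^{-k}$ is finite, and $t_k$ decreases in $k$. By \eqref{stab} with
$\delta=B^{-k}$,
\[
B^{-k+1}\le2C_0B^{-k}\exp\big(C_0\Lambda(B^{-3k})(t_{k-1}-t_k)\big).
\]
Thus $t_{k-1}-t_k\ge\log2/(C_0\Lambda(B^{-3k}))$. By \eqref{test} and the monotonicity of
$\Lambda$, the right-hand side is not summable, which is a contradiction. So pathwise uniqueness
holds, and with it strong existence. \qed

\bigskip
\noindent{\bf Proof of Corollary~\ref{cor1}.} In case (i), $\ell(r)\asymp r^{1-\gamma}$ and
$\Lambda(r)\asymp\log^\beta(1/r)$. In case (ii), $\ell(r)\asymp\log^{-\beta}(1/r)$ and
$\Lambda(r)\asymp\log^{\beta(1-\alpha)}(1/r)$. When $\Lambda(r)\asymp\log^p(1/r)$,
Theorem~\ref{th1} applies if $p\le1$, and Theorem~\ref{th2} applies if $p>1$. \qed

\bigskip
The proof of Lemma~\ref{davie} uses the parabolic equation of [Z] and [V], together with maximal
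functions as in [CD] and [Zh].

\medskip
\noindent{\bf Proof of Lemma~\ref{davie}.} Put $\Sigma=\rho(Y^*_\theta)$. We replace $X_t$ by
$h^{-1/2}X_{ht}$, and rescale $X'$, $W$, $g$ and $\theta$ accordingly. The new coefficients obey
the same upper and lower bounds, the new $\s_i$ are $\frac12$-H\"older with constant $\kappa$, and
still $|\Delta\s_i|\le\kappa\Sigma$ up to time $\theta$. Let $I(g)$ denote the supremum in
\eqref{dav}. In the new variables $\theta\le1$, and we must show
\begin{equation}\label{dav1}
\|I(g)\|_2\le C\sup|g|\;\|Y^*_\theta+\Sigma\|_8 .
\end{equation}
Let $p=8(d+1)$ and write $L^p$ for $L^p((0,1)\times\bR^d)$. We use three standard facts.
\begin{itemize}
\item[(a)] For $g\in L^p$, the problem
$\partial_tu+\frac12\sum_i\s_i^2\partial_i^2u+b\cdot\nabla u=-g$, $u(1,\cdot)=0$, has a solution
with $\|u\|_{W^{1,2}_p}\le C\|g\|_{L^p}$ [K2]. As $p>d+2$, the gradient $\nabla u$ is continuous
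and bounded by $C\|g\|_{L^p}$.
\item[(b)] We have $\bE\int_0^1|f(t,X_t)|\,dt\le C\|f\|_{L^{d+1}}$ for Borel $f$, and It\^o's
formula holds for $u(t,X_t)$ [K1, Chapter 2]. The same is true for $X'$.
\item[(c)] If $\cM$ is the Hardy--Littlewood maximal function of $|\nabla^2u|$ in $x$, then
$\|\cM\|_{L^p}\le C\|\nabla^2u\|_{L^p}$, and for almost every $t$ and all $x,x'$,
\[
|\nabla u(t,x)-\nabla u(t,x')|\le C|x-x'|\big(\cM(t,x)+\cM(t,x')\big).
\]
See [CD]; there are no exceptional points because $\nabla u$ is continuous.
\end{itemize}
For $g\in L^p$, It\^o's formula gives
\[
\int_0^tg(s,X_s)\,ds=u(0,X_0)-u(t,X_t)+\sum_i\int_0^t(\s_i\partial_iu)(s,X_s)\,dW^i_s .
\]
We subtract the same identity for $X'$ and use the Burkholder--Davis--Gundy inequality, (a), (c)
and H\"older's inequality. This gives
\[
\|I(g)\|_4\le C\|g\|_{L^p}\|Y^*_\theta+\Sigma\|_4
+C\|Y^*_\theta\|_8\Big(\bE\int_0^1\big[\cM(t,X_t)^8+\cM(t,X'_t)^8\big]dt\Big)^{1/8}.
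\]
By (b) the last factor is at most $C\|\cM\|_{L^p}$. Hence
$\|I(g)\|_4\le C\|g\|_{L^p}\|Y^*_\theta+\Sigma\|_8$.

For bounded $g$ and $k\in\bZ^d$, let $g_k$ be the restriction of $g$ to the cube $k+[0,1)^d$. Then
$I(g_k)$ vanishes outside the event $\Omega_k$ that $X$ or $X'$ visits this cube by time $1$.
Therefore
\[
\|I(g)\|_2\le\sum_k\|I(g_k)\|_4\,\bP(\Omega_k)^{1/4}.
\]
Since the coefficients are bounded, $\bP(\Omega_k)\le Ce^{-c|k-X_0|^2}+Ce^{-c|k-X_0'|^2}$, and
\eqref{dav1} follows. \qed

\section{Proof of Theorem 1.2}

The counterexample is assembled from two planar systems, described in Theorem~\ref{step} and
Lemma~\ref{kick}. In both, the second coordinate is a Brownian motion. So for a pair of solutions
$(U,V)$, $(U',V')$, the difference $v=V-V'$ is constant, and we follow $Y=U-U'$. In this section
and the next, $C$, $C_1$, $C_2$ and $c$ are absolute constants.

\begin{theorem}\label{step}
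Let $K\ge1$ and $m,\ell\in(0,1]$, and put $T=K\ell/m$. Let $r>0$ be such that
$a:=r/\sqrt T\le\frac12$. There is a Borel function $\s$ on $[0,T]\times\bR$, smooth in the second
variable, with $|\s-1|\le a$ and $|\partial_u\s|\le1/\ell$, such that every pair of solutions of
\begin{equation}\label{stepsde}
dU=m\cos(V/\ell)\,dt+\s(t,U)\,dW^1,\qquad dV=dW^2
\end{equation}
satisfies
\begin{equation}\label{stepup}
\|Y_T-Y_0\|_2\le2r+6\sqrt T\,|v| .
\end{equation}
If in addition $K^{-1/2}r\le|v|\le\ell$, then
\begin{equation}\label{steplow}
\bP(|Y_T|\le\delta r)\le C\delta\qquad\text{for all }\delta\ge K^{-1/24}.
\end{equation}
\end{theorem}

We call \eqref{stepsde} a \emph{step at level} $r$. It produces a separation of order $r$ in one
coordinate from a much smaller one in the other. To bound the probability of very small outcomes
we also use the following system, which we call a \emph{closing step}.

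\begin{lemma}\label{kick}
Let $0<T\le1$. Every pair of solutions of
\[
dU=1_{\{t>T\}}\cos V\,dt+dW^1,\qquad dV=dW^2,\qquad 0\le t\le2T,
\]
satisfies $|Y_{2T}-Y_0|\le T|v|$. If $0<|v|\le1$, then for all $y>0$,
\[
\bP(|Y_{2T}|\le y)\le CT^{-1}\sqrt{y/|v|}+2e^{-1/(2T)}.
\]
\end{lemma}

The last lemma turns instability into nonuniqueness.

\begin{lemma}\label{compact}
Let $(b,\s)\in\cC(\rho,\omega)$, with $b$ continuous in the space variable, and let $x\in\bR^d$.
Suppose that for each $N$ there are a Brownian motion $W^N$ and two adapted c\`adl\`ag processes
$X^N,X'^N$ that satisfy the integral form of \eqref{sde}, with starting point $x$ and noise $W^N$,
up to errors that tend to zero in probability, locally uniformly in time. If for some $\eta>0$ and
all $N$,
\[
\bP\Big(\sup_{t\le1}|X^N_t-X'^N_t|\ge\eta\Big)\ge\frac12,
\]
then pathwise uniqueness fails from $x$, and there is no strong solution from $x$.
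\end{lemma}

The plan is to let two coordinates take turns. In each \emph{round} one coordinate stores the
separation, while the other runs through steps at decreasing levels. If an earlier round has left
the stored separation unusually small, the lower levels pick it up, so that it can recover in
later rounds. About $\log n$ levels are used in round $n$, and this is the origin of the factor
$\log\log(1/r)$ in \eqref{test2}.

\bigskip
\noindent{\bf Proof of Theorem~\ref{th2}. Step 1.} We may take $d=2$, letting any further
coordinates be Brownian motions. Let $Q\ge e^{200}$ be a large absolute constant to be fixed below;
the constants $C,C_1,C_2$ will not depend on it. Put $K=Q^{24}$ and
\[
r_n=Q^{-n},\quad \ell_n=\ell(r_n),\quad T_n=\frac K{\Lambda(r_n)},\quad
J_n=\lceil\log n\rceil,\quad f_n=r_{n+J_n}.
\]
By \eqref{test2} and the monotonicity of $\Lambda$, we have $\sum_nJ_nT_n<\infty$. Since $T_n$ is
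nonincreasing, $nT_n\to0$. So we can choose $n_0$, depending on $Q,\rho,\omega$, such that
$\sum_{n\ge n_0}(J_n+3)T_n\le1$ and, for $n\ge n_0$,
\begin{equation}\label{n0}
T_n\le Q^{-11},\qquad 6(J_n+2)\sqrt{T_n}\le T_n^{1/4},\qquad e^{-1/(2T_n)}\le Q^{-J_n}.
\end{equation}
Let $t_n=\sum_{k>n}(J_k+3)T_k$. For $n\ge n_0$, round $n$ occupies the interval $[t_n,t_{n-1})$. In
it, $(U,V)$ stands for $(X^1,X^2)$ if $n$ is even and for $(X^2,X^1)$ if $n$ is odd. The round
consists of steps at the levels $r_n,r_{n+1},\dots,f_n$, in this order, all with $\ell=\ell_n$ and
$m=\omega(\ell_n)$, and hence with $T=T_n$. They are followed by a closing step with $T=T_n$.
Outside the rounds we put $b=0$ and $\s_i=1$.

Since $T_n\ge\ell_n^2$, the amplitudes in round $n$ satisfy $a\le r_n/\ell_n=\rho(r_n)\le\frac12$.
By \eqref{mod}, the increments over a distance $z$ of the diffusion coefficient and of the drift of
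a step are at most
\[
2\rho(r_n)\min(1,z/r_n)\le2\rho(z)\quad\text{and}\quad
2\omega(\ell_n)\min(1,z/\ell_n)\le2\omega(z).
\]
For the drift of a closing step they are at most $\min(2,z)\le2\omega(z)$. Thus
$(b,\s)\in\cC(\rho,\omega)$.

Fix $x$ and $N>n_0$. For $t\ge t_N$ the coefficients are uniformly Lipschitz in space. We start two
solutions at time $t_N$, one from $x$ and the other from $x$ shifted by $r_{N+1}$ in the coordinate
$V$ of round $N$. Let $v_n$ be the value of $Y$ at the end of round $n$, with $|v_{N+1}|=r_{N+1}$
and $v_{N+2}=0$. In round $n$ we then have $v=v_{n+1}$, while $Y$ moves from $v_{n+2}$ to $v_n$. By
\eqref{stepup}, Lemma~\ref{kick} and \eqref{n0},
\[
\|v_n\|_2\le\|v_{n+2}\|_2+4r_n+T_n^{1/4}\|v_{n+1}\|_2 .
\]
Downward induction gives
\begin{equation}\label{upper}
\|v_n\|_2\le8r_n .
\end{equation}

{\bf Step 2.} We examine round $n$ conditionally on the past at time $t_n$, and write $T=T_n$.
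Assume that $f_{n+1}\le|v|\le\ell_n$, and put
\[
s=\min(r_n,Q^{11}|v|),\qquad B=1+|v|/r_n .
\]
Then $|v|\le Bs$. Also $f_n\le s\le r_n$, because $f_{n+1}\ge Q^{-2}f_n$. We claim that
\begin{equation}\label{tail}
\bP(|v_n|\le zs)\le CBz^{1/96}\qquad\text{for }f_n/s\le z\le1 .
\end{equation}

Let $s_1$ be the smallest level of the round with $s_1\ge s$, and let $s_j=Q^{1-j}s_1$. Then
$s_j\le Qs\le K^{1/2}|v|$, so \eqref{steplow} applies to every step of the round from level $s_1$
on. Write $y_0$ for the value of $Y$ before the step at level $s_1$, and $y_j$ for its value after
the step at level $s_j$.

Suppose first that $z\ge BT^{1/4}$. Choose $k\ge1$ with $s_{k+1}<zs\le s_k$. As $s_k\ge f_n$, the
level $s_k$ occurs in the round. For $j\le k$ we have $T^{1/4}|v|\le zs\le s_j$. We condition on
the past before the step at level $s_j$, and put
\[
H=\frac{|y_j|+s_{j+1}}{s_j},\qquad H'=1+\frac{|y_j-y_{j-1}|}{s_j}.
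\]
By \eqref{stepup} and \eqref{n0}, $\|H'\|_2\le4$. Since $H\ge1/Q=K^{-1/24}$, the bound
\eqref{steplow} gives $\bP(H\le\delta)\le C\delta$ for all $\delta>0$. Hence
$\|H^{-1/2}\|_{4/3}\le C$. Now $|y_{j-1}|+s_j\le s_j(H+H')$, so by H\"older's inequality
\[
\bE\Big(\frac{|y_{j-1}|+s_j}{|y_j|+s_{j+1}}\Big)^{1/2}
\le1+\|H'\|_2^{1/2}\,\|H^{-1/2}\|_{4/3}\le C_1 .
\]
Iterating this conditional bound, we get
\[
\bE(|y_k|+zs)^{-1/2}\le\bE(|y_k|+s_{k+1})^{-1/2}\le C_1^ks^{-1/2}.
\]
Given the past at the end of the step at level $s_k$, the rest of the round satisfies
$\|v_n-y_k\|_2\le4s_{k+1}+T^{1/4}|v|\le5zs$. Moreover
\[
(|v_n|+zs)^{-1/2}\le(|y_k|+zs)^{-1/2}\Big(1+\frac{|v_n-y_k|}{zs}\Big)^{1/2}.
\]
So Markov's inequality gives $\bP(|v_n|\le zs)\le4C_1^k\sqrt z$. We have
$Q^{k-1}=s_1/s_k\le Q/z$. If $Q\ge C_1^4$, as we now require, then $C_1^k\le C_1^2z^{-1/4}$. By
monotonicity in $z$ we conclude that
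\[
\bP(|v_n|\le zs)\le C\max(z,BT^{1/4})^{1/4}\qquad\text{for all }f_n/s\le z\le1 .
\]
This proves \eqref{tail} when $z\ge T^6$.

For $z<T^6$ we use the closing step alone. By \eqref{n0}, we have $s/|v|\le Q^{11}\le1/T$ and
$e^{-1/(2T)}\le f_n/r_n\le z$. So Lemma~\ref{kick} gives
\[
\bP(|v_n|\le zs)\le CT^{-3/2}\sqrt z+2z\le Cz^{1/4},
\]
and \eqref{tail} is proved.

{\bf Step 3.} Let $G_n$ be the event that $f_k\le|v_k|\le\ell_{k-1}$ for all $n<k\le N+1$. The
events $G_{N+1}$ and $G_N$ are sure. With $p=1/100$, put
\[
\xi_n=\Big(\frac{r_n}{\max(|v_n|,f_n)}\Big)^p,\qquad e_n=\bE[\xi_n;G_n].
\]
Since $p<1/96$, it follows from \eqref{tail} that on $G_n$ the conditional expectation of $\xi_n$
at time $t_n$ is at most $CB(r_n/s)^p$. If $s=r_n$, this equals $C(1+|v_{n+1}|/r_n)$. If $s<r_n$,
then $B\le2$ and $(r_n/s)^p=Q^{-1/10}\xi_{n+1}$. With \eqref{upper} we obtain
\[
e_n\le C_2\big(1+Q^{-1/10}e_{n+1}\big),\qquad e_{N+1}=1,
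\]
where $C_2\ge1$. We fix $Q$ so that also $Q^{1/10}\ge2C_2$. Then $e_n\le2C_2$ for all $n$, and
\[
\bP(G_n,\ |v_n|<f_n)\le2C_2Q^{-pJ_n}\le2C_2n^{-2}.
\]
By \eqref{upper} and $\ell_{n-1}^2\ge r_{n-1}$, we also have $\bP(|v_n|>\ell_{n-1})\le64r_n$. Hence
\[
\bP(|v_{n_0}|\ge f_{n_0})\ge1-\sum_{n\ge n_0}\big(2C_2n^{-2}+64r_n\big)\ge\frac12,
\]
provided that $n_0$ was chosen large enough. This holds for every $N>n_0$. We extend the two
solutions as constants to $[0,t_N]$. Since $t_N\to0$ and $r_{N+1}\to0$, Lemma~\ref{compact}
applies with $\eta=f_{n_0}$. \qed

\bigskip
\noindent{\bf Proof of Lemma~\ref{kick}.} The first assertion is clear. Let $\bar V=(V+V')/2$, and
write $\int_T^{2T}\exp(i(W^2_t-W^2_T))\,dt=Re^{i\varphi}$ with $R\ge0$. Then
\[
Y_{2T}=Y_0-2\sin(v/2)\,R\,\sin(\bar V_T+\varphi),
\]
and $(R,\varphi)$ is independent of $\bar V_T$. We have $|2\sin(v/2)|\ge|v|/2$. Also $R\ge T/2$
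unless $|W^2_t-W^2_T|$ exceeds $1$ on $[T,2T]$, which has probability at most $2e^{-1/(2T)}$. The
density of $\bar V_T$ modulo $2\pi$ is at most $CT^{-1/2}$. Finally, the set of angles in
$[0,2\pi]$ whose sine lies in a given interval of length $\eta$ has measure at most $C\sqrt\eta$.
We take $\eta=8y/(T|v|)$. \qed

\bigskip
\noindent{\bf Proof of Lemma~\ref{compact}.} Subtracting the errors from $X^N$ and $X'^N$, we
obtain It\^o processes $\bar X^N$ and $\bar X'^N$ with bounded coefficients. So the laws of
$(\bar X^N,\bar X'^N,W^N)$ are tight. The errors tend to zero, and $b$ and $\s$ are bounded and
continuous in space. By dominated convergence, every limit point therefore solves the martingale
problem for two copies of \eqref{sde} together with their common noise. In other words, it is a
pair of solutions from $x$. The condition $\sup_{t\le1}|X_t-X'_t|\ge\eta$ defines a closed set, so
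it has probability at least $\frac12$ in the limit. Thus pathwise uniqueness fails, and by the
equivalence recalled in Section~1 there is no strong solution. \qed

\section{Proof of Theorem 3.1}

We show that the martingale part of $Y$ is close to a Brownian motion with variance $r^2$ at time
$T$. The only obstacle is that $Y$ might spend much time near zero, where $\Delta\s$ is small.

\medskip
\noindent{\bf Step 1.} Let $\e=a\ell$. Let $\xi(s)$ be the fractional part of $2s$, and let
$\varphi$ be the $1$-periodic function that equals $0$ on $[0,\frac12)$ and $\pi/2$ on
$[\frac12,1)$. For a large $N$, define
\[
\s(t,u)=1+a\sin\big(\xi(Nt)\,u/\e+\varphi(Nt)\big).
\]
The stated bounds on $\s$ hold. The average of $(\s(t,u)-\s(t,u'))^2$ over a period in $t$ equals
\[
\frac{a^2}2\int_0^1\big|e^{i\xi u/\e}-e^{i\xi u'/\e}\big|^2d\xi=a^2D\Big(\frac{u-u'}\e\Big),
\qquad D(z)=1-\frac{\sin z}z .
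\]
In one period the solutions move by $O(N^{-1/2})$ in $L^2$. So for every bounded Lipschitz function
$G$ of $(U,V,U',V')$, freezing the solutions at the beginning of each period gives
\begin{equation}\label{fast}
\bE\Big|\int_0^TG\,\big[(\Delta\s)^2-a^2D(Y/\e)\big]dt\Big|\longrightarrow0
\qquad\text{as }N\to\infty .
\end{equation}
The convergence is uniform in the starting points, and in $G$ with given supremum and Lipschitz
bounds. With $w=\e^2/(\e^2+Y^2)$, we have the elementary inequalities
\begin{equation}\label{Dbounds}
a^2D(Y/\e)\ge c\,\ell^{-2}Y^2w,\qquad |1-D(Y/\e)|\le\sqrt{2w}.
\end{equation}

{\bf Step 2.} Put
\[
\Theta=\frac{V+V'}{2\ell},\qquad F=-2m\sin\frac v{2\ell},\qquad \mu=2\ell^2F .
\]
Then $Y=Y_0+A+M$, where $A_t=F\int_0^t\sin\Theta\,ds$ and $M_t=\int_0^t\Delta\s\,dW^1$. By It\^o's
formula,
\[
A_t=\mu\sin\Theta_0-\mu\sin\Theta_t+\frac\mu\ell\int_0^t\cos\Theta\,dW^2 .
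\]
Since $T\ge K\ell^2$ and $|F|\le|v|/\ell$, we get
$\|A_T\|_2\le3|\mu|\sqrt T/\ell\le6\sqrt T|v|$. Also $\|M_T\|_2\le2a\sqrt T=2r$. This proves
\eqref{stepup}.

{\bf Step 3.} From now on $K^{-1/2}r\le|v|\le\ell$. Then $|F|\ge m|v|/(2\ell)$, and so
$|F|T\ge K^{1/2}r/2$. The process $Z=Y+\mu\sin\Theta$ is a martingale, with
\[
d\qv Z=\big[(\Delta\s)^2+\mu^2\ell^{-2}\cos^2\Theta\big]dt .
\]
By Tanaka's formula, its expected local time at any point is at most
$\bE|Z_T-Z_0|\le2r+|\mu|\sqrt T/\ell$. The occupation formula gives
\begin{equation}\label{occ}
\frac{\ell^2}T\,\bE\int_0^T\frac{d\qv Z}{Z^2+\mu^2}
\le\pi\Big(\frac r{|F|T}+\frac\ell{\sqrt T}\Big)\le3\pi K^{-1/2}.
\end{equation}
On the other hand, $Z^2+\mu^2\le3(Y^2+\mu^2)$. So by \eqref{Dbounds},
\[
\frac{a^2D(Y/\e)+\mu^2\ell^{-2}\cos^2\Theta}{Z^2+\mu^2}\ge c\,\ell^{-2}w\cos^2\Theta .
\]
In the present range of $v$, the number $|\mu|$ is bounded above and away from zero. We may
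therefore apply \eqref{fast} to $G=(Z^2+\mu^2)^{-1}$, uniformly in $v$. For large $N$,
\eqref{occ} then yields
\[
\frac1T\,\bE\int_0^Tw\cos^2\Theta\,dt\le CK^{-1/2}.
\]
The density of $\Theta_t$ modulo $2\pi$ is at most $C(1+\ell/\sqrt t)$. Hence the expected
fraction of $[0,T]$ on which $|\cos\Theta|\le\eta$ is at most $C\eta$. By the Cauchy--Schwarz
inequality,
\[
\frac1T\,\bE\int_0^T\sqrt w\,dt\le C\eta+C\eta^{-1}K^{-1/4}.
\]
We take $\eta=K^{-1/8}$, and use \eqref{Dbounds} and \eqref{fast} with $G=1$. For a large $N$ that
does not depend on the starting points, we arrive at
\begin{equation}\label{qvar}
\bE\big|\qv M_T-r^2\big|\le CK^{-1/8}r^2 .
\end{equation}

{\bf Step 4.} Continue $M$ after time $T$ by $dM=dW^1$. The solutions of \eqref{stepsde} are
strong, so $M$ is a martingale for the filtration generated by $W^1$ up to time $t$ and the whole
path of $W^2$. By the Dambis--Dubins--Schwarz theorem, $M_t=\beta(\qv M_t)$ for a Brownian motion
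$\beta$ that is independent of $W^2$, and hence of $A_T$. Moreover $\qv M_T$ is a bounded stopping
time of the time-changed filtration. Therefore
\[
\bE\big(M_T-\beta(r^2)\big)^2=\bE\big|\qv M_T-r^2\big| .
\]
With \eqref{qvar} we obtain
\begin{align*}
\bP(|Y_T|\le\delta r)&\le\bP\big(|Y_0+A_T+\beta(r^2)|\le2\delta r\big)
+\bP\big(|M_T-\beta(r^2)|>\delta r\big)\\
&\le2\delta+CK^{-1/8}\delta^{-2}.
\end{align*}
For $\delta\ge K^{-1/24}$ this is \eqref{steplow}. \qed

\section{Time-Independent Coefficients}

The notation of Sections 2--4 is no longer in force. For $x\ne0$ put
\[
L(x)=\max\big(1,\log(1/|x|)\big),\qquad a=e^{-4L^5},\qquad \psi=e^{3L^5},\qquad
\Gamma=e^{L^5+L^4},
\]
and for $n\ge0$ put $\lambda_n=e^{n^2}$ and $\ell_n=e^{-n^3}$. The coefficients of
Theorem~\ref{th3} are
\begin{equation}\label{coef}
\s(x)=1+a(x)\cos\big(\Gamma(x)\sin\psi(x)\big),\qquad
b(x)=\sum_{n\ge1}\lambda_n\ell_n\cos(x/\ell_n),
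\end{equation}
with $\s(0)=1$. The distance of $U$ from the origin now plays the role that time played in
Section~3.

For small $h>0$, let $\s_h(x)=\s(\max(|x|,h/2))$. This function is Lipschitz, so by
Theorem~\ref{th1} the system \eqref{aut} with $\s_h$ in place of $\s$ has unique strong solutions.
For a pair of them we write $Y=U-U'$ and $v=V-V'$, and when $U_t\ne0$ we put
\[
R_t=\Big|\frac{Y_t}{a(U_t)}\Big|+\Big|\frac{v_t}{a(U_t)}\Big|^{1/3},\qquad
\Psi_t=\frac{|U_t|^9}{R_t}.
\]
The main point is that $R_t$ tends to grow when it is small, but not extremely small.

\begin{theorem}\label{trial}
There are positive constants $Q>1$, $S$, $c_1$ and $x_0$, independent of $h$, with the following
property. Suppose that $U_0=x$ and $R_0=R$, where $h\le|x|\le x_0$ and $|x|^9\le R\le|x|^3$. Let
$\theta$ be the first time $t$ at which
\[
R_t\notin(R/Q,QR),\quad\text{or}\quad|U_t-x|=x^2,\quad\text{or}\quad t=SR^2 .
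\]
Then $\bE\Psi_\theta\le\frac12\Psi_0$ and $\bE\theta\ge c_1R^2$.
\end{theorem}

We call the evolution up to the time $\theta$ a \emph{trial}.

\bigskip
\noindent{\bf Proof of Theorem~\ref{th3}. Step 1.} Let $0<\gamma<1$. The function $b$ is bounded
and $\gamma$-H\"older, because $\sum_n\lambda_n\ell_n^{1-\gamma}<\infty$. Next,
$|\s-1|\le e^{-4}$, and $\s$ is Lipschitz away from $0$. Near $0$ we have $|\s'|\le e^{2L^4}$,
since $a\Gamma\psi=e^{L^4}$. Let $|x'|\le|x|$ with $|x|$ small. If $|x-x'|\ge a(x)$, then
$|\s(x)-\s(x')|\le2a(x)\le2|x-x'|$. Otherwise
\[
|\s(x)-\s(x')|\le Ce^{2L(x)^4}a(x)^{1-\gamma}|x-x'|^\gamma\le C_\gamma|x-x'|^\gamma .
\]
So $\s$ is $\gamma$-H\"older.

{\bf Step 2.} We may decrease $x_0$ in Theorem~\ref{trial}. The constants $C$ in the rest of this
proof depend neither on $x_0$ nor on $h<x_0$. Start both solutions of the system with $\s_h$ at
the origin, and let $\zeta$ be the first time that $|U|=x_0$. It\^o's formula for $U^2$ shows that
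$\bE\zeta\le Cx_0^2$ when $x_0$ is small.

We run successive trials on intervals $[\tau_j,\theta_j]$. Put $\theta_0=0$ and
\[
\tau_j=\inf\{t\ge\theta_{j-1}:\ |U_t|\ge h,\ R_t\le|U_t|^3\}.
\]
If $\tau_j\ge\zeta$, no further trial is made. Otherwise trial $j$ starts at $\tau_j$, and we call
it \emph{fresh} if $\tau_j>\theta_{j-1}$. The first trial is fresh. At the start of a fresh trial,
by continuity, either $R=|U|^3$ or $|U|=h$. In the second case we move $U'$ away from $U$, by at
most $a(h)h^3$, so that $R=h^3$. These corrections do not affect $(U,V)$. If a trial ends with
$\Psi_{\theta_j}>1$, we declare \emph{failure} and make no further trial.

Every trial thus starts under the hypotheses of Theorem~\ref{trial}. A fresh trial has
$\Psi_{\tau_j}=R_{\tau_j}^2$, and any other trial has $\Psi_{\tau_j}=\Psi_{\theta_{j-1}}$. Summing
over the trials that are made, we get
\begin{equation}\label{count}
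c_1\,\bE\sum_jR_{\tau_j}^2\le\bE\sum_j(\theta_j-\tau_j)\le\bE\zeta+Sx_0^6\le Cx_0^2 .
\end{equation}
Since $R_{\tau_j}\ge h^9$, the expected number of trials is at most $Ch^{-18}$. So all terms are
finite in the inequality
\[
\bE\sum_j\Psi_{\theta_j}\le\frac12\,\bE\sum_j\Psi_{\tau_j}
\le\frac12\,\bE\sum_j\Psi_{\theta_j}+\frac12\,\bE\sum_jR_{\tau_j}^2 .
\]
With \eqref{count} it gives $\bP(\text{failure})\le\bE\sum_j\Psi_{\theta_j}\le Cx_0^2$.

{\bf Step 3.} Suppose that there is no failure. If $\zeta$ lies in a trial, this trial started with
$|U|\ge x_0/2$, and so $R_\zeta\ge(x_0/2)^9/Q$. If not, then $R_\zeta\ge x_0^3$. In both cases
$|Y_\zeta|+|v_\zeta|\ge\eta$, for some $\eta=\eta(x_0)>0$. We fix $x_0$ so small that
$\bP(\text{failure})+\bP(\zeta>1)\le\frac12$.

The expected total size of the corrections is at most $Ca(h)h^{-15}$, which tends to zero with $h$.
Also $\s_h\to\s$ uniformly. So Lemma~\ref{compact} applies along a sequence $h\to0$. \qed

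\bigskip
It remains to prove Theorem~\ref{trial}. From now on $a$ and $L$ without an argument denote the
values at $x$, and $o(\cdot)$ refers to $x\to0$, uniformly in all other variables. Put
\[
I=[x-x^2,x+x^2],\qquad \e=\frac1{\Gamma(x)|\psi'(x)|}.
\]
Since $a/\e=15L^4e^{L^4+L}$, for small $x$ we have
\begin{equation}\label{eps}
e^{L^4}\le a/\e\le e^{2L^4}.
\end{equation}
Define
\[
q(z)=\frac{z^2}{1+z^2},\qquad D(z)=\frac1{2\pi}\int_0^{2\pi}\big(1-\cos(z\cos\varphi)\big)d\varphi .
\]
The function $D$ is even, smooth and positive off $0$. It behaves like $z^2/4$ at $0$ and tends to
$1$ at infinity. Hence $c\le D/q\le C$. The first of our two lemmas says that $a^2D$ is the spatial
mean square increment of $\s$. The second turns spatial averages into time averages.

\begin{lemma}\label{profile}
For $u\in I$ and $|y|\le a$, let
\[
\cE(u,y)=\frac{(\s(u)-\s(u-y))^2-a^2D(y/\e)}{a^2q(y/\e)},
\]
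extended by continuity to $y=0$. Then $|\cE|\le C$, the function $\cE$ is $C/\e$-Lipschitz in $y$,
and for every interval $J\subset I$,
\[
\Big|\int_J\cE(u,y)\,du\Big|\le o(1)|J|+Ca^{3/4}.
\]
\end{lemma}

\begin{lemma}\label{aver}
Let $\tau,\eta\in(0,1]$, and let $\theta\le\tau$ be a stopping time. Let
$dX=\alpha_t\,dt+\varsigma_t\,dW$ be a real It\^o process with $|\alpha|\le\kappa$ and
$|\varsigma^2-1|\le\eta$ up to time $\theta$. Let $g$ be a Borel function with $|g|\le1$ and
$|\int_Jg|\le\eta\sqrt\tau$ for all intervals $J$ of length at most $\sqrt\tau$. Then
\[
\bE\Big|\int_0^\theta g(X_t)\,dt\Big|\le C(\kappa)\,\eta\tau .
\]
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{trial}. Step 1.} We will compare $(Y,v)$ with the Kolmogorov
diffusion
\[
d\xi^1=d\beta,\qquad d\xi^2=\xi^1\,ds,
\]
where $\beta$ is a Brownian motion. Write $[z]=|z_1|+|z_2|^{1/3}$, and let $[\xi_0]=1$. The
transition density from $y$ to $z$ is
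\[
\frac{\sqrt3}{\pi s^2}\exp\Big(-\frac{(z_1-y_1)^2}{2s}
-\frac6{s^3}\Big(z_2-y_2-\frac s2(y_1+z_1)\Big)^2\Big).
\]
For $[y]=1$ and $[z]\le\frac12$ it is at most $Cs^{-2}e^{-c/s}$. So for $\eta\le\frac14$, the
expected total time that $\xi$ spends in $\{[z]\le2\eta\}$ is at most $C\eta^4$. Starting from a
point with $[z]\le\eta$, this expected time is at least $c\eta^2$, by scaling. The strong Markov
property gives $\bP(\inf_s[\xi_s]\le\eta)\le C\eta^2$. Also $\bP([\xi_S]\le2Q)\le CQ/\sqrt S$.
With $S=Q^6$, the event
\[
\Omega_0=\Big\{\inf_s[\xi_s]>2/Q,\ \ [\xi_S]>2Q\Big\}
\]
therefore has $\bP(\Omega_0^c)\le CQ^{-2}$. We fix $Q\ge8$ so large that
\begin{equation}\label{Qfix}
Q^{-1}+Q\,\bP(\Omega_0^c)\le\tfrac14
\end{equation}
for all such $\xi_0$. Constants may now depend on $Q$.

{\bf Step 2.} Up to time $\theta$ we have $U\in I$ and $a(U)=(1+o(1))a$, so
\begin{equation}\label{sizes}
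|Y|\le CaR\le a,\qquad |v|\le CaR^3,\qquad |\Delta\s|\le Ca .
\end{equation}
In particular $U$ and $U'$ stay where $\s_h=\s$. Let $M_t=\int_0^t\Delta\s\,dW^1$. For $n\ge1$,
define the $C^2$ function
\[
\chi_n(z)=2\sum_{k\ge n}\lambda_k\ell_k^3\cos(z/\ell_k).
\]
It satisfies $|\chi_n'|\le C\lambda_n\ell_n^2$ and $|\chi_n''|\le C$. The function
$b+\frac12\chi_n''$ consists of the terms of $b$ with $k<n$, so it is $C\lambda_{n-1}$-Lipschitz.
By It\^o's formula, the process $Z^n=Y+\chi_n(V)-\chi_n(V')$ satisfies
\begin{equation}\label{Zn}
dZ^n=dM+\Delta\chi_n'\,dW^2+\alpha^n\,dt,\qquad |\alpha^n|\le C(\lambda_{n-1}|v|+|Y|).
\end{equation}
Taking $n=1$ and using \eqref{sizes}, we obtain
\begin{equation}\label{YM}
\bE\sup_{t\le\theta}|Y_t-Y_0-M_t|\le CaR^3=o(aR).
\end{equation}
Since $\sin U-\sin U'=(1+o(1))Y$, we also have
\begin{equation}\label{vY}
\sup_{t\le\theta}\Big|v_t-v_0-\int_0^tY\,ds\Big|=o(aR^3).
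\end{equation}

{\bf Step 3.} Let $G:\bR\to[0,1]$ have Lipschitz constant at most $Ce^{2L^4}/a$. We claim that
\begin{equation}\label{homog}
\bE\sup_{t\le\theta}\Big|\int_0^tG(Y)\,\cE(U,Y)\,ds\Big|=o(R^2).
\end{equation}
Cut the time axis into blocks of length $a$, and note that $a=o(R^2)$. By \eqref{sizes} and the
$\frac12$-H\"older continuity of $b$, the stopped process $Y$ moves by $O(a^{3/2})$ in $L^1$ during
a block. By Lemma~\ref{profile} and \eqref{eps}, replacing $Y$ by its value $y$ at the beginning of
the block changes the integral over the block by $O(e^{2L^4}a^{3/2})=o(a)$ in $L^1$. We then apply
Lemma~\ref{aver} to $U$, with $\tau=a$ and with $g$ a fixed multiple of $1_I\,G(y)\cE(\cdot,y)$. By
Lemma~\ref{profile} we may take $\eta=o(1)$. So each block, stopped at $\theta$, contributes $o(a)$
in $L^1$. The incomplete block ending at $t$ contributes at most $Ca$. This proves \eqref{homog}.

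{\bf Step 4.} Let $w=w(Y)=\e^2/(\e^2+Y^2)$. We show that
\begin{equation}\label{trap}
\bE\int_0^\theta w\,dt=o(R^2).
\end{equation}
Take $n=\lceil L\rceil$, and write $\lambda=\lambda_n$, $\ell=\ell_n$, $Z=Z^n$ and
$\mu=\lambda\ell^2aR^3$. Since $R\ge e^{-9L}$, for small $x$ we have
\begin{equation}\label{scales}
\lambda R^4\to\infty,\qquad \ell=o(R),\qquad \e/a\le\ell,\qquad \mu\ge ae^{-L^4}.
\end{equation}
By \eqref{sizes}, \eqref{Zn} and Tanaka's formula, the expected local time of $Z$ at any point, up
to time $\theta$, is at most $C(aR+\lambda_{n-1}aR^5)$. Moreover $|Z-Y|\le C\mu$, so that
$Z^2+\mu^2\le C(Y^2+\mu^2)$. The occupation formula gives
\begin{equation}\label{occ2}
\ell^2\,\bE\int_0^\theta\frac{(\Delta\s)^2+(\Delta\chi_n')^2}{Y^2+\mu^2}\,dt
\le CR^2\Big(\frac1{\lambda R^4}+\frac{\lambda_{n-1}}\lambda\Big)=o(R^2).
\end{equation}

We bound the two terms on the left from below. Let $G(y)=w(y)\,y^2/(y^2+\mu^2)$. This function is
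admissible in \eqref{homog}, by \eqref{eps} and \eqref{scales}. We have
$(\Delta\s)^2=a^2q\,(D/q+\cE)$, where $q$ and $D$ are evaluated at $Y/\e$, and
$a^2q=(a/\e)^2Y^2w\ge\ell^{-2}Y^2w$. As $D/q+\cE\ge0$, it follows that
\begin{equation}\label{low1}
\frac{\ell^2(\Delta\s)^2}{Y^2+\mu^2}\ge c\,\frac{Y^2}{Y^2+\mu^2}\,w+G(Y)\,\cE(U,Y).
\end{equation}
Next, $|v|=o(\ell)$ and $\sum_{k>n}\lambda_k\ell_k=o(\lambda\ell)$. Hence
\[
\Delta\chi_n'=-2\lambda\ell\,v\,\big(\cos(V/\ell)+o(1)\big).
\]
If $|Y|\le aR/(4Q)$, then $R_t\ge R/Q$ forces $|v|\ge caR^3$, that is,
$\lambda\ell|v|\ge c\mu/\ell$. If $|Y|>aR/(4Q)$, then $w=o(1)$ by \eqref{scales}. In both cases
\begin{equation}\label{low2}
\frac{\ell^2(\Delta\chi_n')^2}{Y^2+\mu^2}\ge c\,\frac{\mu^2}{Y^2+\mu^2}\,w\cos^2(V/\ell)-o(1).
\end{equation}
From \eqref{homog} and \eqref{occ2}--\eqref{low2} we deduce
\[
\bE\int_0^\theta w\cos^2(V/\ell)\,dt=o(R^2).
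\]
Fix $\delta>0$, and let $g$ be the indicator of $\{|\cos(\cdot/\ell)|\le\delta\}$ minus its mean.
The integral of $g$ over any interval is $O(\ell)=o(R)$. Lemma~\ref{aver}, applied to $V$ with
$\tau=SR^2$, shows that the expected time before $\theta$ during which $|\cos(V/\ell)|\le\delta$ is
at most $C\delta R^2+o(R^2)$. So the left side of \eqref{trap} is at most
$C\delta R^2+\delta^{-2}o(R^2)$. As $\delta$ is arbitrary, \eqref{trap} follows.

{\bf Final Step.} We apply \eqref{homog} with $G(y)=q(y/\e)$. For every $\delta>0$ we have
$|D(Y/\e)-1|\le\delta+C_\delta w$. So \eqref{trap} gives
\[
\bE\sup_{t\le\theta}\big|\qv M_t-a^2t\big|=o(a^2R^2).
\]
Let $\beta$ be the Dambis--Dubins--Schwarz Brownian motion of $s\mapsto M_{(R^2s)\wedge\theta}/(aR)$,
on an enlarged probability space. Let $\xi$ be the Kolmogorov diffusion driven by $\beta$ and started
from $(Y_0/(aR),\,v_0/(aR^3))$, so that $[\xi_0]=1$. By the last estimate, the uniform continuity of
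$\beta$ on bounded intervals, \eqref{YM} and \eqref{vY},
\[
\sup_{s\le\theta/R^2}\Big|\Big(\frac{Y_{R^2s}}{aR},\frac{v_{R^2s}}{aR^3}\Big)-\xi_s\Big|\to0,
\qquad\text{and so}\qquad
\sup_{s\le\theta/R^2}\Big|\frac{R_{R^2s}}R-[\xi_s]\Big|\to0,
\]
in probability. Also $\bP(|U_\theta-x|=x^2)=o(1)$, because $\theta\le S|x|^6$. Hence on $\Omega_0$,
apart from an event of probability $o(1)$, the trial ends with $R_\theta=QR$. In every case
$R_\theta\ge R/Q$ and $|U_\theta|=(1+o(1))|x|$. By \eqref{Qfix},
\[
\bE\Psi_\theta\le\big(\tfrac14+o(1)\big)\Psi_0 .
\]
Finally, there is $c\in(0,1)$ such that $[\xi]$ stays in $[\frac12,2]$ during $[0,c]$ with
probability at least $\frac12$. Thus $\bP(\theta\ge cR^2)\ge\frac12-o(1)$. Both assertions follow
once $x_0$ is small enough. \qed

\bigskip
\noindent{\bf Proof of Lemma~\ref{profile}.} On $\{|u-x|\le2x^2\}$, the functions $a$, $\Gamma$,
$\psi$ and $\psi'$ vary by a factor $1+o(1)$, and each of the first two differentiations costs at
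most a factor $e^{2L}$. Hence $|\s-1|\le Ca$, $|\s'|\le Ca/\e$ and $|\s''|\le Ca/\e^2$ there. This
gives the first two assertions. For $|y|\le\e$ one uses the identity
\[
\frac{(\s(u)-\s(u-y))^2}{a^2q(y/\e)}
=\Big(1+\frac{y^2}{\e^2}\Big)\Big(\frac\e a\int_0^1\s'(u-sy)\,ds\Big)^2 .
\]

An interval $P\subset I$ on which $\psi$ changes by $2\pi$ has length at most $a^{3/4}$. So it
suffices to show that the mean of $\cE(\cdot,y)$ over such an interval is $o(1)$, for $y\ne0$. Fix
$u_0\in P$, and put $\Gamma_0=\Gamma(u_0)$ and $z=y\,\Gamma_0\psi'(u_0)$. Then
$|z|=(1+o(1))|y|/\e\le2e^{2L^4}$. Let $\Phi=\Gamma\sin\psi$. Between $u$ and $u-y$ the function
$\psi$ changes by $O(e^{2L}a^{1/4})$. So for $u\in P$, the mean value theorem gives
\[
\Phi(u)=\Gamma_0\sin\psi(u)+o(1),\qquad \Phi(u)-\Phi(u-y)=z\big(\cos\psi(u)+O(a^{1/5})\big).
\]
Both $|z|a^{1/5}$ and $|a(u)-a(u-y)|/a$ are $o(\min(1,|z|))$. Writing $\varphi=\psi(u)$, we
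conclude that
\[
\frac{\s(u)-\s(u-y)}a=\cos(\Gamma_0\sin\varphi)-\cos(\Gamma_0\sin\varphi-z\cos\varphi)
+o\big(\min(1,|z|)\big).
\]
The square of the right-hand side is
\[
\big(1-\cos(z\cos\varphi)\big)\big(1-\cos(2\Gamma_0\sin\varphi-z\cos\varphi)\big)+o(q(z)).
\]
As $\psi'$ is constant on $P$ up to a factor $1+o(1)$, we may average in $\varphi$ over a period,
with a further error $o(q(z))$. The phase $\sin\varphi$ has nondegenerate critical points. So by van
der Corput's lemma, the mean of the term containing $\Gamma_0$ is at most
$C\Gamma_0^{-1/2}(1+|z|)\,q(z)=o(q(z))$. The mean of the other term is $D(z)$. Since $D/q$ is even,
continuous and has a limit at infinity, $D(z)=D(y/\e)+o(q(y/\e))$. This completes the proof. \qed

\bigskip
\noindent{\bf Proof of Lemma~\ref{aver}.} Let $f$ be the convolution of $g$ with
$(2\tau)^{-1/2}\exp(-|u|\sqrt{2/\tau})$. Then $f-\frac\tau2f''=g$, and so $|f''|\le4/\tau$. The
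integral of $g$ over any interval $J$ is at most $\eta(\sqrt\tau+|J|)$ in absolute value. An
integration by parts on each half-line therefore gives $|f|+\sqrt\tau|f'|\le C\eta$. It\^o's formula
holds for functions of one variable with a Lipschitz derivative, and it yields
\begin{align*}
\int_0^\theta g(X)\,dt=\int_0^\theta f(X)\,dt&-\tau\big(f(X_\theta)-f(X_0)\big)\\
&+\tau\int_0^\theta f'(X)\,dX+\frac\tau2\int_0^\theta f''(X)(\varsigma^2-1)\,dt .
\end{align*}
Each term on the right is at most $C(\kappa)\eta\tau$ in $L^1$. \qed

\end{document}
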